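\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pol}{\mathrm{Pol}}

\title{Betti Number Inequalities from Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The even Betti numbers of a compact K\"ahler manifold do not decrease up to the middle dimension. Tolman asked whether this remains true for a closed symplectic manifold with a Hamiltonian circle action with isolated fixed points; it is known up to dimension ten. We prove an averaged version in every dimension $2n$: the mean of any $j$ consecutive numbers among $b_2,b_4,\ldots,b_{2n-2}$ is at least the mean of $b_0,b_2,\ldots,b_{2j}$. In particular, $b_2\le 2b_{2k}-1$ for all $0<k<n$.

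The question itself is not settled here. We show by an algebraic example that in dimension fourteen the standard consequences of localization and Morse theory do not imply $b_2\le b_4$, and that the bound $b_2\le 2b_4-1$ can be attained there.
\end{abstract}

\section{Introduction and Motivation}

Much of the topology of a manifold with a symmetry can be read off at the fixed points. A simple instance is the action
\begin{equation}\label{eq:baby}
[z_0:\ldots:z_n]\mapsto[e^{ia_0\theta}z_0:\ldots:e^{ia_n\theta}z_n]\,,\qquad a_0<\ldots<a_n\,,
\end{equation}
of the circle on $\CP^n$. It has $n+1$ fixed points, at which the suitably normalized moment map $H$ takes the values $a_0,\ldots,a_n$. An equivariantly closed form of degree $2k$ defines a function on these points, and the functions so obtained are the polynomials in $H$ of degree at most $k$. Each step in $k$ adds one dimension, in agreement with $b_{2k}(\CP^n)=1$.

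Now let $(M,\omega)$ be any closed connected symplectic manifold of dimension $2n$ with a Hamiltonian circle action whose fixed points are isolated. The moment map is then a Morse function with even indices only, so the odd Betti numbers vanish. We write
\begin{equation}
h_k:=b_{2k}(M)\,,\qquad k=0,\ldots,n\,,
\end{equation}
for the even ones. They satisfy $h_0=1$, $h_k=h_{n-k}$, and $h_k\ge1$. If $M$ is K\"ahler, the hard Lefschetz theorem gives in addition
\begin{equation}\label{eq:uni}
h_0\le h_1\le\ldots\le h_{\lfloor n/2\rfloor}\,.
\end{equation}
Hamiltonian torus actions with isolated fixed points need not admit an invariant K\"ahler structure, however \cite{Tolman98,Woodward}. Tolman asked whether the unimodality (\ref{eq:uni}) holds nevertheless \cite{JHKLM}.

The first inequality in (\ref{eq:uni}) that is not automatic is $h_1\le h_2$. It appears in dimension eight, where it was proved by Cho and Kim \cite{Cho-Kim}. Cho then obtained (\ref{eq:uni}) under the additional assumption that the moment map is index-increasing \cite{Cho1}, and an inequality between sums of Betti numbers in dimensions divisible by four \cite{Cho2}; extensions to non-isolated fixed points are due to Lindsay \cite{Lindsay}. Very recently Cho settled dimension ten \cite{Cho3}, in a paper that also derives inequalities in arbitrary dimension. From dimension twelve on the question is open.

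It will turn out that, in every dimension and without any further assumption,
\begin{equation}\label{eq:main}
\frac{h_0+h_1+\ldots+h_j}{j+1}\;\le\;\frac{h_{i+1}+\ldots+h_{i+j}}{j}
\qquad\text{for }\; i\ge0\,,\; j\ge1\,,\; i+j\le n-1\,.
\end{equation}
This is weaker than (\ref{eq:uni}), and we do not answer Tolman's question. But it does exclude deep valleys in the sequence of Betti numbers. For example, $b_2$ is bounded in terms of any single one of $b_4,\ldots,b_{2n-4}$; we are not aware of an earlier bound of this kind for general $n$. Also, if the even Betti numbers equal one in the middle third of the range of degrees, then they all do.

The proof estimates the dimension of a product of two spaces of functions on the fixed point set. The idea of bounding Hilbert functions in this way is familiar from Castelnuovo's theory of points in uniform position and from Stanley's inequalities for Cohen--Macaulay domains \cite{Stanley}, and inequalities of a similar shape hold for geometric lattices \cite{Dowling-Wilson}. The fixed points of a circle action are in general far from being in uniform position. We therefore use the linear version of Kneser's addition theorem \cite{Mirandola-Zemor,Beck-Lecouvey}, which loses one unit for each block of a certain partition of the fixed points. The new ingredient is the control of this loss by Morse theory. We will also see, by an example in section \ref{sec:main}, that some loss cannot be avoided with the cohomological tools used here.

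\section{Equivariant cohomology and the filtration to estimate}\label{sec:data}

Let $P$ be the set of fixed points. For $p\in P$ let $2\lambda(p)$ be the Morse index of $H$ at $p$. With the usual sign convention, $\lambda(p)$ is the number of negative weights of the action on $T_pM$. Let $m(p)$ be the inverse of the product of all $n$ weights. On the algebra $\R^P$ of functions on $P$ we have the non-degenerate bilinear form
\begin{equation}
\langle f,g\rangle:=\sum_{p\in P}m(p)f(p)g(p)\,.
\end{equation}
For subspaces $A,B\subset\R^P$ we denote by $AB$ the span of all products $ab$ with $a\in A$, $b\in B$.

The equivariant cohomology of a point is $\R[u]$ with $\deg u=2$. A class in $H^{2k}_{S^1}(M;\R)$ restricts at $p$ to $f(p)u^k$ for some number $f(p)$. Let $F_k\subset\R^P$ be the space of all functions $f$ arising in this way; multiplication by $u$ shows $F_k\subset F_{k+1}$. We need three classical results.

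First, the moment map provides an equivariantly closed extension of $\omega$, which restricts at $p$ to $\pm H(p)u$, the overall sign depending on conventions \cite{Atiyah-Bott}. Second, by the localization formula \cite{Atiyah-Bott,Berline-Vergne}, $\sum_p m(p)f(p)=0$ for all $f\in F_{n-1}$. Third, by Kirwan's theorem \cite{Kirwan}, $H^*_{S^1}(M;\R)$ is a free $\R[u]$-module with one generator of degree $2\lambda(p)$ for each $p\in P$. This generator can be chosen to be non-zero at $p$ and zero at every other fixed point $q$ with $H(q)\le H(p)$.\footnote{Several fixed points on one level of $H$ cause no difficulty: the relative equivariant cohomology of the sublevel sets just above and just below this level is the direct sum of the contributions of these points.}

Together with $h_k=h_{n-k}$, which turns the inclusion $F_{n-1-k}\subset F_k^\perp$ into an equality, these results give the following properties of the filtration $F_0\subset F_1\subset\ldots\subset F_n=F_{n+1}=\ldots=\R^P$.
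\begin{itemize}
\item[(L1)] $F_0$ consists of the constants, $H\in F_1$, and $F_aF_b\subset F_{a+b}$.
\item[(L2)] $F_k^\perp=F_{n-1-k}$ for $0\le k\le n-1$.
\item[(L3)] For each $p\in P$ there is a function $\alpha_p$ with $\alpha_p(p)=1$ and with $\alpha_p(q)=0$ whenever $q\ne p$ and $H(q)\le H(p)$. The $\alpha_p$ with $\lambda(p)\le k$ form a basis of $F_k$.
\item[(L4)] The sign of $m(p)$ is $(-1)^{\lambda(p)}$.
\end{itemize}
We call any collection $(P,H,m,\lambda,F_\bullet)$ with these properties a \emph{localization datum of dimension $2n$}, whether or not it comes from a manifold. Its Betti numbers are defined by $h_k:=\#\{p\,|\,\lambda(p)=k\}$. For a manifold these are the numbers of the introduction.

We now draw three consequences of (L3) for an arbitrary non-empty subset $S\subset P$. Denote by $A|_S\subset\R^S$ the restriction of a subspace $A$, by $1_S$ the indicator function of $S$, and put
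\begin{equation}
r_k(S):=\dim F_k|_S\,,\qquad n_k(S):=\#\{p\in S\,|\,\lambda(p)\le k\}\,.
\end{equation}
The matrix $(\alpha_p(q))$ is unitriangular when $P$ is ordered by the values of $H$. Hence restriction to the points with $\lambda\le k$ is an isomorphism from $F_k$ onto all functions on these points. Its surjectivity and its injectivity give, respectively,
\begin{equation}\label{eq:counts}
r_k(S)\ge n_k(S)\,,\qquad
\dim\{f\in F_k\,|\,f=1_Sf\}\le n_k(S)\,.
\end{equation}
Finally, call $p\in S$ a \emph{lowest point} of $S$ if $H|_S$ is minimal at $p$. Then
\begin{equation}\label{eq:gain}
p\text{ a lowest point of }S\text{ and }\lambda(p)>k
\quad\Longrightarrow\quad r_k(S)\ge n_k(S)+1\,.
\end{equation}
Indeed, the functions $\alpha_q$ with $q\in S$ and $\lambda(q)\le k$ are linearly independent on $S$ and all vanish at $p$, while the constant function $1\in F_k$ does not.

\section{Kneser's theorem for functions on a finite set}\label{sec:Kneser}

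For the spaces of polynomials in the example (\ref{eq:baby}) one has $\dim AB=\dim A+\dim B-1$, as long as the sum of the degrees is at most $n$. For general subspaces the product can be much smaller; it suffices to take for $A=B$ a subalgebra. Kneser's theorem says that subalgebras are the only source of such a defect. Originally a statement about sums of subsets of an abelian group, it was transferred to field extensions in \cite{HLX}, and to algebras such as $\R^P$ in \cite{Mirandola-Zemor,Beck-Lecouvey}. We reproduce the known argument in the form that we need.

Recall that a unital subalgebra of $\R^P$ consists of the functions that are constant on the blocks of some partition of $P$. In particular, there are only finitely many such subalgebras.

\medskip
\noindent\textbf{Lemma.} Let $A,B\subset\R^P$ be subspaces containing the constants. Then there is a partition of $P$ such that each of its blocks $S$ satisfies
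\begin{equation}\label{eq:Kneser}
1_S\cdot AB\subset AB\,,\qquad \dim(AB)|_S\ge\dim A|_S+\dim B|_S-1\,.
\end{equation}

\noindent\textbf{Proof.} Take the partition that corresponds to the stabilizer $\{f\in\R^P\,|\,f\cdot AB\subset AB\}$, which is a unital subalgebra. The first condition then holds, and the stabilizer of $(AB)|_S=A|_S\,B|_S$ in $\R^S$ consists of the constants only. So it is enough to prove $\dim AB\ge\dim A+\dim B-1$ when the stabilizer of $AB$ is $\R$.

Fix an invertible element $b\in B$. Consider all pairs of subspaces $(A',B')$ with
\[
Ab\subset A'\,,\qquad 1\in B'\,,\qquad A'B'\subset AB\,,\qquad \dim A'+\dim B'=\dim A+\dim B\,.
\]
The pair $(Ab,b^{-1}B)$ is one of them. Choose one for which $\dim B'$ is minimal. If $e\in A'$ is invertible, then $(A'+eB',\,B'\cap e^{-1}A')$ is again such a pair, so minimality implies $eB'\subset A'$. The invertible elements form a non-empty open subset of $A'$ and therefore span it. Thus $A'B'\subset A'$. Writing $V_b:=A'$ and $K_b$ for the algebra generated by $B'$, we have found a $K_b$-module $V_b$ with
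\[
Ab\subset V_b\subset AB\,,\qquad \dim V_b+\dim K_b\ge\dim A+\dim B\,.
\]

Now let $b_0=1,b_1,\ldots,b_d$ be a basis of $B$. The element $b(t)=\sum_k t^kb_k$ is invertible for all but finitely many $t\in\R$. There is thus an infinite set of values of $t$ for which $K_{b(t)}$ is one and the same subalgebra $K$. The corresponding elements $b(t)$ span $B$, so $AB$ is the sum of the corresponding $K$-modules $V_{b(t)}$. Hence $K$ stabilizes $AB$, which means $K=\R$. The claim follows. $\square$

\section{The Betti numbers from localization}\label{sec:main}

Let us first see what happens when there is a single block. Take $A=F_i$ and $B=F_j$ with $i+j\le n-1$. By (L1) the product $F_iF_j$ lies in $F_{i+j}$ and contains $H^a$ for $a\le i+j$. For a block $S$ of the Lemma we thus have $1_SH^a\in F_{i+j}$ in this range. Pairing with the powers of $H$ in $F_{n-1-i-j}$ and using (L2), we find
\begin{equation}\label{eq:resonant}
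\sum_{p\in S}m(p)H(p)^a=0\qquad\text{for }a=0,\ldots,n-1\,.
\end{equation}
Call a non-empty \emph{proper} subset of $P$ \emph{resonant} if it satisfies (\ref{eq:resonant}). If there is no resonant subset, then $P$ itself is the only block. In this case $\dim F_{i+j}\ge\dim F_i+\dim F_j-1$, that is,
\begin{equation}\label{eq:strong}
h_1+\ldots+h_j\;\le\;h_{i+1}+\ldots+h_{i+j}\,.
\end{equation}
For $j=1$ this says $h_1\le h_k$ for all $0<k<n$.

One may hope that the signs (L4) force (\ref{eq:strong}) in the resonant case too. They are the decisive input of \cite{Cho-Kim,Cho1}, and we have not used them so far. The following example shows that they do not suffice.

\medskip
\noindent\textbf{Proposition.} There is a localization datum of dimension $14$ with
\begin{equation}\label{eq:example}
(h_0,\ldots,h_7)=(1,3,2,5,5,2,3,1)\,.
\end{equation}

\noindent\textbf{Proof.} The set $P$ will be a subset of the real line and $H$ the coordinate $x$. We write $\Pol_k$ for the polynomials of degree at most $k$, regarded as functions on the finite set under consideration. Most of the work goes into a resonant subset $S$ of fourteen points.

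\emph{The points.} Put $y_1=-200$, $y_2=-101$, $y_3=-100$, and, for small $\varepsilon\ge0$, $x_6=y_2+\varepsilon$ and $x_7=y_2+2\varepsilon$. Let
\[
\pi_1=(x-y_1)(x-y_2)(x-y_3)\,,\qquad T=(x-x_6)(x-x_7)\,\pi_1\,.
\]
The five roots of $T$ are negative, so the argument of $T(\mathrm{i}a)$ increases strictly from $0$ to $5\pi/2$ as $a$ runs through the positive reals. Let $a$ be the value at which it equals $\pi$; it depends continuously on $\varepsilon$. Then $T(\mathrm{i}a)=T(-\mathrm{i}a)$. Define further
\[
\pi_2=x(x^2+a^2)\,,\qquad Z=(x-x_6)(x-x_7)\,\pi_2\,,\qquad C=(x+300)(x+103)(x+102)\,.
\]
Let $Q$ be the polynomial of degree at most two with $Q(y_k)=-Z(y_k)/C(y_k)$ for $k=1,2,3$.

For $\varepsilon=0$ we have $Q=(x-y_2)\ell$ with $\ell$ linear and $\ell(y_1)<0<\ell(y_3)$. Since $C(y_1)=950600$ and $C(y_3)=1200$,
\[
\frac{|\ell(y_1)|}{\ell(y_3)}
=99\cdot\frac{200\,(200^2+a^2)}{100\,(100^2+a^2)}\cdot\frac{1200}{950600}
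<\frac{99\cdot8\cdot1200}{950600}<1\,.
\]
So the root of $\ell$ lies in $(-200,-150)$. We now fix a small $\varepsilon>0$. By continuity, $Q$ has a positive leading coefficient, one root $x_2\in(-200,-150)$, and one root $x_5$ close to $y_2$. As $Q(y_2)>0$, we have $x_5<y_2$. With $x_1=-300$, $x_3=-103$, and $x_4=-102$, the roots of $X:=CQ$ are $x_1,\ldots,x_5$, and
\begin{equation}\label{eq:order}
x_1<y_1<x_2<x_3<x_4<x_5<y_2<x_6<x_7<y_3<0\,.
\end{equation}
We take $S=\{\pm x_1,\ldots,\pm x_7\}$.

\emph{The weights.} By construction $X+Z$ is divisible by $\pi_1$. The rational function
\[
R=\frac{1}{X\pi_1}+\frac{1}{Z\pi_1}
\]
therefore has poles only at $x_1,\ldots,x_7$ and at the roots of $\pi_2$. These poles are simple, and $R=O(x^{-8})$ at infinity. Let $m(x_k)$ be the residue of $R$ at $x_k$, and put $m(-x_k):=-m(x_k)$. From (\ref{eq:order}) one reads off the signs $-,-,+,-,+,-,+$ at $x_1,\ldots,x_7$. Thus (L4) holds on $S$ if we assign to its points, in increasing order, the values
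\begin{equation}\label{eq:indices}
\lambda=1,1,2,3,4,3,4,3,4,3,4,5,6,6\,.
\end{equation}

For a polynomial $g$ of degree at most six, the residue theorem and $Z\pi_1=\pi_2T$ yield
\begin{equation}\label{eq:res}
\sum_{k=1}^7m(x_k)g(x_k)=-\sum_{z\in\{0,\pm\mathrm{i}a\}}\frac{g(z)}{\pi_2'(z)\,T(z)}\,.
\end{equation}
The right-hand side vanishes for odd $g$, because the denominators at $\pm\mathrm{i}a$ agree. Applying this to $g(x)-g(-x)$, we obtain
\begin{equation}\label{eq:design}
\sum_{x\in S}m(x)g(x)=0\qquad\text{for }\deg g\le6\,.
\end{equation}

\emph{The filtration on $S$.} Put $\pi_3(x):=\pi_1(-x)$ and define functions on $S$ by
\[
f_1=\pi_1\,1_{\{x>x_5\}}\,,\qquad f_2=\pi_2\,1_{\{x>x_7\}}\,,\qquad f_3=\pi_3\,1_{\{x>-x_6\}}\,.
\]
They are orthogonal to every $g\in\Pol_3$. Indeed, $\sum_{k\le5}m(x_k)\pi_1(x_k)g(x_k)$ is the sum of all residues of $g/X$ and so vanishes. This proves the assertion for $f_3$ by reflection, and for $f_1$ by (\ref{eq:design}). For $f_2$ one applies (\ref{eq:res}) and (\ref{eq:design}) to $\pi_2g$.

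Moreover, $\langle f_l,f_{l'}\rangle=\langle\pi_l,f_{l'}\rangle=0$ for $l\le l'$. So the span $G_3$ of $\Pol_3$ and $f_1,f_2,f_3$ is isotropic.

Say that a non-zero function \emph{starts} at the smallest point where it does not vanish. The number of starting points that occur in a subspace equals its dimension. The elements of $\Pol_k$ start at the first $k+1$ points, and those of $\Pol_k^\perp$ at all but the last $k+1$ points. The functions $f_1,f_2,f_3$ start at the 6th, 8th, and 10th point of $S$. Hence $\dim G_3=7$ and $G_3=G_3^\perp$. Setting
\[
G_k=\Pol_k\quad(k=0,1,2)\,,\qquad G_k=\Pol_{6-k}^\perp\quad(k=4,5,6)\,,
\]
we get an increasing filtration of $\R^S$ with $G_k^\perp=G_{6-k}$. For $1\le k\le5$ the starting points of $G_k$ are exactly the points with $\lambda\le k$ in (\ref{eq:indices}).

We also have
\begin{equation}\label{eq:triple}
\langle G_aG_b,G_c\rangle=0\qquad\text{for }a+b+c=6\,.
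\end{equation}
By symmetry it suffices to check this for $a\le b\le c$. The case $(0,3,3)$ is the isotropy of $G_3$. In all other cases $b\le2$, so that $G_aG_b=\Pol_{6-c}$. This space is orthogonal to $G_c$ by (\ref{eq:design}) if $c=2$, by isotropy if $c=3$, and by definition if $c\ge4$.

\emph{The complete datum.} Let $S_0$ be a set of eight further points that contains both the smallest and the largest point of $P:=S_0\cup S$. On $S_0$ we use the data of $\CP^7$, that is, $\lambda=0,\ldots,7$ in increasing order and $m(x)=\prod_{x'\in S_0\setminus\{x\}}(x'-x)^{-1}$. There (L4) holds and $\Pol_k^\perp=\Pol_{6-k}$. On $P$ define
\[
F_0=\R\cdot1\,,\qquad F_k=\Pol_k|_{S_0}\oplus G_k\quad(1\le k\le5)\,,\qquad F_6=F_0^\perp\,,\qquad F_7=\R^P\,.
\]
This is an increasing filtration that satisfies (L2), and $H\in F_1$. The starting points of each $F_k$ are the points with $\lambda\le k$, which gives (L3). By (L2), the inclusion $F_aF_b\subset F_{a+b}$ for $a+b\le6$ amounts to $\langle F_aF_b,F_c\rangle=0$ with $c=6-a-b$. If one of $a,b,c$ equals six, this is the definition of $F_6$. Otherwise the sums over $S_0$ and over $S$ vanish separately, the latter by (\ref{eq:triple}). So (L1) holds as well, and counting the values of $\lambda$ gives (\ref{eq:example}). $\square$

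\medskip
We do not claim that this datum comes from a manifold; in particular, we have not equipped its points with integer weights. It shows that a proof of $h_1\le h_2$ in dimension fourteen has to use more than (L1)--(L4).

In the example the set $S$ contributes two to $h_1$ and only one to $h_2$. The point of the following proof is that no block can have a worse ratio than this.

\medskip
\noindent\textbf{Theorem.} Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ with a Hamiltonian circle action whose fixed points are isolated. Then, for all $i\ge0$ and $j\ge1$ with $i+j\le n-1$,
\begin{equation}\label{eq:thm}
b_{2i+2}+b_{2i+4}+\ldots+b_{2i+2j}\;\ge\;\frac{j}{j+1}\,\bigl(b_0+b_2+\ldots+b_{2j}\bigr)\,.
\end{equation}
If no subset of the fixed points is resonant, then the stronger inequality (\ref{eq:strong}) holds.

\medskip
\noindent\textbf{Proof.} The second statement was proved at the beginning of this section. For the first, apply the Lemma to $A=F_i$ and $B=F_j$, and let $S$ be one of the blocks. Put
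\[
w(S):=n_{i+j}(S)-n_i(S)=\#\{p\in S\,|\,i<\lambda(p)\le i+j\}\,.
\]
By the first part of (\ref{eq:Kneser}) and by (L1), the space $1_S\cdot F_iF_j$ consists of elements of $F_{i+j}$ supported in $S$. By (\ref{eq:counts}) its dimension is at most $n_{i+j}(S)$. By the second part of (\ref{eq:Kneser}) it is at least $r_i(S)+r_j(S)-1$. Therefore
\begin{equation}\label{eq:block}
w(S)\;\ge\;\bigl(r_i(S)-n_i(S)\bigr)+r_j(S)-1\,.
\end{equation}
Let $p$ be a lowest point of $S$. We distinguish two cases according to its index.

Suppose first that $\lambda(p)>i$. Then the bracket in (\ref{eq:block}) is at least one by (\ref{eq:gain}), and so $w(S)\ge r_j(S)$.

Suppose next that $\lambda(p)\le i$, so that $\alpha_p\in F_i$. We claim that $H$ takes more than $j+1$ different values on $S$. Otherwise there is a polynomial $\varphi$ of degree at most $j$ that equals one at $H(p)$ and vanishes at all other values of $H|_S$. Since $\varphi(H)\in F_j$, the function
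\[
f:=1_S\,\alpha_p\,\varphi(H)
\]
lies in $1_S\cdot F_iF_j\subset F_{i+j}\subset F_{n-1}$. Thus $\langle f,1\rangle=0$ by (L2). On the other hand, $f$ is the indicator function of the single point $p$: the factor $\varphi(H)$ vanishes at the points of $S$ above the level of $p$, and $\alpha_p$ vanishes at the other points on this level. So $\langle f,1\rangle=m(p)\ne0$, a contradiction.

It follows that $1,H,\ldots,H^j$ are linearly independent on $S$, and hence $r_j(S)\ge j+1$. The bracket in (\ref{eq:block}) is non-negative by (\ref{eq:counts}), so
\[
w(S)\;\ge\;r_j(S)-1\;\ge\;\frac{j}{j+1}\,r_j(S)\,.
\]

In both cases $r_j(S)\ge n_j(S)$ now gives $w(S)\ge\frac{j}{j+1}\,n_j(S)$. Summing over all blocks, we obtain (\ref{eq:thm}). $\square$

\medskip
Equality holds in (\ref{eq:thm}) for $\CP^n$ and all $i,j$. The proof used only (L1)--(L3), so it applies to every localization datum. For the datum (\ref{eq:example}) and $i=j=1$ we again have equality.

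Let us spell out some consequences. For $j=1$ the Theorem states
\begin{equation}\label{eq:b2}
b_2(M)\le2\,b_{2k}(M)-1\qquad\text{for }0<k<n\,.
\end{equation}
Thus $b_{2k}(M)=1$ for a single such $k$ forces $b_2(M)=1$. For $n\ge3$, summing (\ref{eq:b2}) over $2\le k\le n-2$ and adding the four outer Betti numbers bounds the number of fixed points:
\begin{equation}
\#P\;\ge\;\frac{(n+1)\,\bigl(b_2(M)+1\bigr)}{2}\,.
\end{equation}

For small Betti numbers nothing is lost in comparison with (\ref{eq:strong}). Denote the left-hand side of (\ref{eq:thm}) by $W$ and assume $W<2j$. Then
\[
1+h_1+\ldots+h_j\;\le\;W+W/j\;<\;W+2\,,
\]
so (\ref{eq:strong}) holds whether or not there are resonant subsets.

Finally, let $l=\lceil n/3\rceil$ and suppose that $h_k=1$ for $l\le k\le n-l$. Then $h_k=1$ for all $0\le k\le n$. For $l=1$ there is nothing to prove. For $l\ge2$ we take $i=j=l-1$. Since $2l-2\le n-l$, the left-hand side of (\ref{eq:thm}) equals $j$, whence $h_0+\ldots+h_{l-1}\le l$. As every $h_k$ is at least one, Poincar\'e duality finishes the argument. The actions with the minimal number $n+1$ of fixed points, which are central to the symplectic version of Petrie's conjecture \cite{Tolman10}, can thus be recognized from the middle third of the cohomology alone.

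\section{Summary and Outlook}

We have shown that the even Betti numbers of a Hamiltonian circle action with isolated fixed points satisfy the averaged form (\ref{eq:main}) of unimodality in all dimensions. Kneser's theorem splits the fixed points into blocks, with a possible loss of one on each. If the lowest point of a block has a large index, Morse theory makes up for this loss. If it has a small index, localization forces the block to occupy many levels of the moment map, and the loss is small in proportion.

Tolman's question remains open from dimension twelve on. The Proposition shows that, in dimension fourteen, an affirmative answer cannot be derived from the properties (L1)--(L4) alone. We have made no use of the integrality of the weights, of the Chern classes, or of holomorphic curves, and any of these may provide the missing information.

In the other direction, the Theorem restricts the search for a counterexample. A manifold with $b_2>b_{2k}$ for some $0<k<n$ must have a proper subset of its fixed points that satisfies the localization identities (\ref{eq:resonant}) on its own. Whether a configuration like (\ref{eq:indices}) can occur among the fixed points of a closed symplectic manifold seems to us the natural next question.

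\end{document}
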